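\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bS}{\bar S}
\newcommand{\bl}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{The Critical Buoyancy for Suppression of Chemotactic Singularity via Viscous Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
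\maketitle

\begin{abstract}
We study the Keller-Segel-Navier-Stokes system in a periodic channel, with viscosity $B$ and Rayleigh number $Bg$. For initial data of arbitrary mass and of size $N$ (density in $L^2$, velocity in $H^1$), we prove global regularity whenever $g\gtrsim N$ and $B\gtrsim\min\{N,(\log g)^6\}$, with constants depending only on the mass. The previously known condition was $B\gtrsim g^2e^{g^2}$. The condition on $g$ has the optimal order: for every $B\ge1$ we construct solutions that blow up in finite time when $g\ll N$. We also prove suppression of blowup under the no-slip boundary condition. The main mechanism is a loss of mass: a dense core of cells rises faster than its dilute surroundings, and sheds a fixed amount of mass each time it contracts by a fixed factor.
\end{abstract}

\section{Introduction}
Let $\Omega=\T\times[0,\pi]$, where $\T=\R/2\pi\mathbb Z$. This paper concerns the system
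\begin{equation}\label{eq:main}
\begin{cases}
\p_t\rho+u\cdot\nabla\rho-\Delta\rho+\divv(\rho\nabla v)=0,\qquad v=(-\Delta_N)^{-1}(\rho-\rho_m),\\
\p_tu+u\cdot\nabla u-B\Delta u+\nabla p=Bg\rho\, e_2,\qquad \divv u=0,
\end{cases}
\end{equation}
with initial data $(\rho_0,u_0)$. Here $\rho\ge0$ is a density of cells, $\rho_m$ is its mean, and $v$ is the chemical that attracts the cells. They drive the fluid velocity $u$ through buoyancy in the direction $e_2=(0,1)^T$. The Reynolds number is $1/B$ and the Rayleigh number is $Bg$. On the walls $\p\Omega$ we impose $\p_2\rho=0$, and $\Delta_N$ is the Neumann Laplacian. Unless stated otherwise, the fluid obeys the Lions condition
\begin{equation}\label{bc:lions}
u_2=\p_2u_1=0\quad\text{on }\p\Omega.
\end{equation}
One of our results also covers the no-slip condition
\begin{equation}\label{bc:noslip}
u=0\quad\text{on }\p\Omega.
\end{equation}

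Without the fluid, solutions of large mass can blow up in finite time \cite{JL}; near a boundary point, mass above $4\pi$ suffices \cite{Nagai}. A strong prescribed flow can prevent this, by mixing \cite{KX} or by shearing \cite{BH}, and so can a Navier-Stokes flow near a strong Couette flow \cite{ZZZ}. For buoyancy-driven Navier-Stokes flow with no background, global regularity is known in the classical range of masses. See Wang, Wei and Zhang \cite{WWZ} for the plane, and Du, Wang and Zhang \cite{DWZ} for the fully parabolic model in bounded domains.

For large mass, Hu, Kiselev and Yao \cite{HKY} discovered that buoyancy of any strength prevents blowup if the fluid obeys Darcy's law. Kiselev and Sarsam \cite{KS} extended this to a wide class of domains. Hu and Kiselev \cite{HK} treated Stokes-Boussinesq flow with strong buoyancy when $\rho$ vanishes on the boundary. The closest earlier work is that of Hu \cite{Hu}, who proved that the solution of \eqref{eq:main}--\eqref{bc:lions} is global if
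\begin{equation}\label{eq:hu}
g\ge g_1,\qquad B\ge B_1g^2e^{g^2},
\end{equation}
where $g_1$ and $B_1$ depend on the data.

This leaves several questions. For a given fluid, \eqref{eq:hu} allows only a bounded range of $g$, so it does not say whether strong buoyancy suppresses blowup at a fixed viscosity. The no-slip case is posed as a problem in \cite{Hu}. It is also recorded as open in \cite{KS} whether a singularity can form when $g$ is small. For constant gravity, we know of such a result only in three dimensions \cite{LZ}.

\subsection{Main Theorems}
We call $(\rho_0,u_0)$ \emph{admissible} if $0\le\rho_0\in H^1$, $u_0\in H^1$ and $\divv u_0=0$, and if in addition the following holds. Under \eqref{bc:lions}, $u_0$ is tangent to the walls and its first component has zero mean. Under \eqref{bc:noslip}, $u_0$ vanishes on the walls. Regular solutions are defined in Section \ref{sec:lwp}.

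\begin{thm}\label{thm:main}
For every $M\ge1$ there is $C_*=C_*(M)$ with the following property. Let $N\ge2$, and let $(\rho_0,u_0)$ be admissible with
\begin{equation}\label{eq:class}
\|\rho_0\|_{L^1}\le M,\qquad\|\rho_0\|_{L^2}\le N,\qquad\|\nabla u_0\|_{L^2}\le N.
\end{equation}
If
$$
g\ge C_*N\qquad\text{and}\qquad B\ge C_*\min\{N,(\log g)^6\},
$$
then the regular solution of \eqref{eq:main}--\eqref{bc:lions} is global, and $\|\rho(t)\|_{L^2}\le g$ for all $t\ge0$.
\end{thm}

The condition on $g$ cannot be improved, except for the constant.

\begin{thm}\label{thm:blowup}
Let $4\pi<M<8\pi$. There is $c_*=c_*(M)>0$ such that, for every sufficiently large $N$, there is a smooth $\rho_0\ge0$ with $\|\rho_0\|_{L^1}=M$, $\|\rho_0\|_{L^2}=N$ and the following property. For all
$$
B>0\qquad\text{and}\qquad0\le g\le c_*N\min\{1,\sqrt B\},
$$
the regular solution of \eqref{eq:main}--\eqref{bc:lions} with data $(\rho_0,0)$ blows up in finite time.
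\end{thm}

Thus singular solutions exist for every pair $(B,g)$, in contrast with Darcy's law. This answers the question in \cite{KS}. To combine the two theorems, let $g_c$ be the infimum of those $g_0$ such that all data in the class \eqref{eq:class} give global solutions for all $g\ge g_0$. For $M>4\pi$, large $N$ and every $B\ge C_*N$, we obtain
$$
c(M)N\le g_c\le C_*(M)N.
$$

Our third result is used in the proof of Theorem \ref{thm:main}, and it includes the no-slip case.

\begin{thm}\label{thm:large}
Impose either \eqref{bc:lions} or \eqref{bc:noslip}. For every $M\ge1$ there is $C_1=C_1(M)$ with the following property. Let $N\ge2$, and let $(\rho_0,u_0)$ be admissible with $\|\rho_0\|_{L^1}\le M$ and $\|\rho_0\|_{L^2}\le N$. If
$$
B\ge C_1N,\qquad g\ge C_1N^2,\qquad Bg\ge\|u_0\|_{L^2}^2,
$$
then the regular solution is global, and $\|\rho(t)\|_{L^2}\le C_1N$ for all $t\ge0$.
\end{thm}

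\begin{rmk}
In Theorems \ref{thm:main} and \ref{thm:large} one may fix the viscosity and send the Rayleigh number to infinity. The fixed viscosity must still exceed a level that depends on the data. We do not prove suppression for every $B>0$; see Section \ref{sec:disc}.
\end{rmk}

\subsection{Main Strategy of Proof}
The factor $e^{g^2}$ in \eqref{eq:hu} comes from comparing the solution with a solution of the static Stokes model by Gr\"onwall's inequality. We instead work with functionals of the solution itself. While $\|\rho\|_{L^2}^2$ doubles, at most times there is a \emph{core}: a square of side $\lambda\approx\|\rho\|_{L^2}^{-1}$ that carries a fixed amount of mass.

\noindent\textbf{Step 1. Very Large Buoyancy.} As in \cite{HKY,Hu}, the potential energy bounds the viscous dissipation. We pair the vorticity with a smoothed version of $\p_1\rho$, and find that a core needs more dissipation than is available if $B\lambda\gg1$ and $g\lambda^2\gg1$. This gives Theorem \ref{thm:large}. The computation is a localized relative of the formula of Kiselev, Park and Yao \cite{KPY} for the second derivative of the potential energy.

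\noindent\textbf{Step 2. The Flow at Small Scales.} To reach $g\approx N$, we allow the density to concentrate until $\lambda$ is a large multiple of $1/g$. At that scale advection still dominates chemotaxis, but inertia is weak. We show that there $u$ is a static Stokes field up to a small error, although the Reynolds number of the whole flow may be large.

\noindent\textbf{Step 3. Loss of Mass.} The Stokes kernel is logarithmic, so an interior core rises relative to the fluid at distance $r$ with speed at least of order $g\log(r/\lambda)$. It therefore cannot keep a slowly decaying tail of cells around it. We express this through a two-point functional, in the spirit of interaction Morawetz estimates \cite{CKSTT}. The resulting steep tail leaks mass by diffusion faster than chemotaxis can collect it. Each doubling of $\|\rho\|_{L^2}^2$ costs a fixed mass, so only boundedly many doublings can occur.

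\noindent\textbf{Step 4. Blowup.} The obstacle to the classical second moment argument is the term $\int\rho\,u\cdot x$, since conservation of mass does not bound $u$ in $L^\infty$. We use symmetry to confine any concentration to the single point $x=0$, where the weight vanishes.

\subsection{Organization of the Paper}
Section \ref{sec:prelim} fixes notation and introduces a truncated Stokes kernel. Section \ref{sec:lwp} contains the local theory and the estimates that hold for any incompressible flow. Theorems \ref{thm:large}, \ref{thm:main} and \ref{thm:blowup} are proved in Sections \ref{sec:large}, \ref{sec:crit} and \ref{sec:blowup}. Section \ref{sec:disc} lists open problems, and the appendix proves two auxiliary inequalities.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation and Conventions}
We write $\|\cdot\|_p$ for the $L^p$ norm, $D_r(x)$ for a disc, $D_r=D_r(0)$, and $d(x)=\min\{x_2,\pi-x_2\}$. The constants in $\lesssim$, $O(\cdot)$, $C$ and $c$ depend only on $M$. Further dependence is shown by a letter subscript, as in $C_n$. We fix a smooth radial $\varphi\ge0$, supported in $D_{1/2}$, with $\int\varphi=1$. We set $\varphi_r=r^{-2}\varphi(\cdot/r)$, $\Phi_r=\varphi_r*\varphi_r$ and $\Phi=\Phi_1$.

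Let $\nabla^\perp=(-\p_2,\p_1)$, and put
$$
X(t)=\|\rho(t)\|_{L^2(\Omega)}^2,\qquad J=\nabla\rho-\rho\nabla v,\qquad\omega=\nabla^\perp\cdot u.
$$
Then $J_2=0$ on the walls, and in $\Omega$
\begin{equation}\label{eq:rhoomega}
\p_t\rho+u\cdot\nabla\rho=\divv J,\qquad\p_t\omega+u\cdot\nabla\omega-B\Delta\omega=Bg\,\p_1\rho.
\end{equation}

\noindent\textbf{Reflection.} Under \eqref{bc:lions} we extend $\rho,v,p,u_1$ evenly and $u_2,\omega$ oddly in $x_2$ to $\T^2=\T\times[-\pi,\pi)$. We write $f^o=\sgn(x_2)f$. Then \eqref{eq:main} holds on $\T^2$ with force $Bg\rho^oe_2$. Since $u_2=J_2=\omega=0$ on the walls, we have, in the sense of distributions on $\T^2$,
\begin{equation}\label{eq:torus}
\p_t\rho^o+\divv(u\rho^o)=\divv J^o,\qquad\p_t\omega+u\cdot\nabla\omega-B\Delta\omega=Bg\,\p_1\rho^o.
\end{equation}

\noindent\textbf{Scaling.} To \emph{rescale by $\lambda$} is to replace $(\rho,u)$ by $(\lambda^2\rho,\lambda u)(\lambda^2t,\lambda x)$. The new pair solves \eqref{eq:main} on $\lambda^{-1}\Omega$ with the same $B$ and the same mass, while $g$ becomes $\lambda g$ and $X$ becomes $\lambda^2X$.

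\subsection{A Truncated Stokes Kernel}
Let $0<r_0\le1$. The Fourier transform $\hat\varphi$ is radial, and we set $c_\varphi^{-1}=\int_0^\infty r^3\hat\varphi(r)^2dr$. Define
\begin{equation}\label{eq:us}
\Gamma=c_\varphi\int_0^{r_0}r^3\Phi_r\,dr,\qquad\calO=-\nabla^\perp\p_1\Gamma,\qquad u_s=g\,\calO*\rho^o.
\end{equation}
The field $u_s$ is divergence free. The kernel $\calO_2$ is even in each variable, so $(u_s)_2=0$ on the walls. Under rescaling, $u_s$ transforms like $u$ and $r_0$ becomes $r_0/\lambda$.

\begin{lem}\label{lem:kernel}
The kernels $\Gamma$ and $\calO$ vanish for $|z|>r_0$, and the following hold.
\begin{enumerate}
\item[(i)] $\Delta^2\Gamma=\delta_0-\vartheta$ with $\|\vartheta\|_2\lesssim1/r_0$, and $|\nabla\calO(z)|\lesssim1/|z|$.
\item[(ii)] $\int_{\T^2}f\,(\calO_2*f)=c_\varphi\int_0^{r_0}r^3\|\p_1\varphi_r*f\|_2^2\,dr$ for $f\in L^2(\T^2)$.
\item[(iii)] Let $U(x,r)=\int\log_+(r/|x-y|)\rho^o(y)\,dy$. If $r=|x-x'|\le r_0$, then
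$$
u_s(x)-u_s(x')=\frac g{4\pi}\big(U(x,r)-U(x',r)\big)e_2+O(g).
$$
\end{enumerate}
\end{lem}
\begin{proof}
We have $1-|\xi|^4\hat\Gamma(\xi)=c_\varphi\int_{r_0|\xi|}^\infty r^3\hat\varphi(r)^2dr$, which gives the bound on $\vartheta$. Part (ii) follows from $\calO_2=-\p_1^2\Gamma$. For $|z|\le r_0$,
$$
\calO(z)=\int_{|z|}^{r_0}\mathcal K(z/r)\frac{dr}r,\qquad\mathcal K=c_\varphi(\p_1\p_2\Phi,-\p_1^2\Phi).
$$
The function $\mathcal K$ is smooth and vanishes outside $D_1$, which gives the gradient bound. By Plancherel's theorem, $\mathcal K(0)=c_\varphi\|\p_1\varphi\|_2^2e_2=e_2/4\pi$. Hence $\calO(z)=\frac1{4\pi}\log_+(r_0/|z|)e_2+O(1)$. Finally,
$$
\log_+\frac{r_0}{|x-y|}=\log_+\frac r{|x-y|}+\log_+\frac{r_0}{\max\{r,|x-y|\}}.
$$
The last term changes by at most $\log2$ when $x$ is replaced by $x'$. This proves (iii).
\end{proof}

\section{Local Well-Posedness and \textit{A Priori} Estimates}\label{sec:lwp}
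A \emph{regular solution} on $[0,T]$ satisfies $\rho,u\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and $\p_t\rho,\p_tu\in L^2(0,T;L^2)$, and is smooth for $t>0$.

\begin{thm}\label{thm:lwp}
Admissible data generate a unique regular solution on a maximal interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $X$ is unbounded on this interval.
\end{thm}

For \eqref{bc:lions} this is contained in \cite[Section 3]{Hu}. For \eqref{bc:noslip}, the same Galerkin construction applies with the no-slip Stokes operator; compare \cite[Section 2]{HK}. The continuation criterion is also standard. If $X$ is bounded, the two-dimensional Navier-Stokes theory bounds $u$ in $L^\infty_tH^1\cap L^2_tH^2$ on finite intervals, and testing the density equation with $-\Delta\rho$ then gives the same bound for $\rho$.

The mass is conserved. We assume $\rho_0\not\equiv0$, so that $\rho>0$ for $t>0$. The rest of this section holds for either boundary condition.

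\begin{lem}\label{lem:energy}
There is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{eq:X}
X'+\|\nabla\rho\|_2^2\le C_0\max\{1,X\}^2.
\end{equation}
If $S\ge1$ and $X\le S$ on an interval $I$, then $\|\rho\nabla v\|_1\lesssim\sqrt S$ on $I$, and
\begin{equation}\label{eq:J}
\int_I\big(\|\nabla\rho\|_2^2+\|J\|_2^2\big)dt\lesssim S+S^2|I|.
\end{equation}
\end{lem}
\begin{proof}
We have $X'=-2\|\nabla\rho\|_2^2+\int\rho^2(\rho-\rho_m)$ and $\|\rho\|_3^3\le C\|\rho\|_2^2\|\rho\|_{H^1}$, which give \eqref{eq:X}. Elliptic regularity gives $\|\nabla v\|_4\lesssim\|\rho\|_{4/3}\lesssim S^{1/4}$, so $\|\rho\nabla v\|_1\lesssim\sqrt S$. Since $\|\rho\|_4^2\lesssim\|\rho\|_2\|\rho\|_{H^1}$, we also get $\|\rho\nabla v\|_2^2\lesssim\|\nabla\rho\|_2^2+S^2$. Now integrate \eqref{eq:X}.
\end{proof}

Define the set of \emph{concentrated times}
$$
\calC=\{t:\|\nabla\rho(t)\|_2^2\le4C_0X(t)^2\}.
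$$
The next two lemmas show that most times are concentrated while $X$ doubles, and that a core is present at such times.

\begin{lem}\label{lem:doubling}
Suppose that $X\ge1$ on $I=[a,b]$ and $X(b)=2X(a)$. Then $|I|\ge1/(2C_0X(a))$, and for every continuous $\eta\ge0$,
$$
\int_{I\cap\calC}\eta(X)\,dt\ge\frac34\int_I\eta(X)\,dt.
$$
\end{lem}
\begin{proof}
The first claim follows from $(1/X)'\ge-C_0$. For the second, multiply \eqref{eq:X} by $\eta(X)/X^2$ and integrate. The first term contributes $\int_{X(a)}^{X(b)}\eta(\xi)\xi^{-2}d\xi\ge0$. Hence $4C_0\int_{I\setminus\calC}\eta(X)\le C_0\int_I\eta(X)$.
\end{proof}

\begin{lem}\label{lem:core}
There are $\eps,\sigma\in(0,1)$ and $S_*\ge2$, depending only on $M$, with the following property. Let $S\ge S_*$ and $\lambda=S^{-1/2}$, and let $t\in\calC$ satisfy $S/2\le X(t)\le2S$. Then there is a square $Q=Q(t)\subset\Omega$ of side at most $\lambda$, called the \emph{core}, with $\int_Q\rho\ge\eps$. Moreover, if $0\le\chi\le1$, $\chi=1$ on $Q\cap\{d\ge\sigma\lambda\}$, and $0<r\le\sigma\lambda$, then
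\begin{equation}\label{eq:horizontal}
\|\p_1\varphi_r*(\chi\rho)\|_{L^2(\{d\ge\sigma\lambda/2\})}\gtrsim S.
\end{equation}
\end{lem}
\begin{proof}
Tile $\Omega$ by equal squares $P$ with side in $[\lambda/2,\lambda]$. Let $Q$ be the first one, in a fixed order, of maximal mass. Nash's inequality gives
$$
\|\rho\|_{L^2(P)}^2\lesssim\|\rho\|_{L^1(P)}\big(\|\nabla\rho\|_{L^2(P)}+\lambda^{-1}\|\rho\|_{L^2(P)}\big).
$$
Summing and using the Cauchy-Schwarz inequality, we get $S\lesssim(M\int_Q\rho)^{1/2}S$. This gives $\eps$.

Put $\sigma=\eps^2/8$. The mass in $Q\cap\{d<\sigma\lambda\}$ is at most $(2S\sigma\lambda^2)^{1/2}=\eps/2$. Let $f=\varphi_r*(\chi\rho)$, and let $Q'$ be the intersection of $\{d\ge\sigma\lambda/2\}$ with the square of side $3\lambda$ concentric with $Q$. Then $\int_{Q'}f\ge\eps/2$. If $S_*$ is large, the sets $Q'+3j\lambda e_1$ with $1\le j\le\lceil4M/\eps\rceil$ are disjoint. On one of them the integral of $f$ is at most $\eps/4$. For this $j$,
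$$
\frac\eps4\le\int_{Q'}|f(x)-f(x+3j\lambda e_1)|\,dx\le9j\lambda^2\|\p_1f\|_{L^2(\{d\ge\sigma\lambda/2\})}.
$$
This is \eqref{eq:horizontal}.
\end{proof}

\section{Analysis for Very Large Buoyancy}\label{sec:large}
We prove Theorem \ref{thm:large}. Put $S=\max\{4N^2,S_*\}$ and $\lambda=S^{-1/2}$, and take $C_1$ so large that $B\lambda\ge1$. By Theorem \ref{thm:lwp} it suffices to show that $X$ never reaches $S$. Suppose that it first does so at time $T$. Let $I=[a,T]$, where $a$ is the last earlier time with $X=S/2$. By Lemma \ref{lem:doubling}, $|I|\gtrsim1/S$ and $|I\cap\calC|\ge\frac34|I|$.

\subsection{Control of the Fluid Energy}
\begin{lem}\label{lem:fluid}
We have $\|u\|_2^2\lesssim Bg$ on $[0,T]$, and $\int_I\|\nabla u\|_2^2\,dt\lesssim gS|I|$.
\end{lem}
\begin{proof}
Let $\mathcal I=\int|\nabla\rho|^2/\rho$. On $[0,T]$ we have
$$
\frac d{dt}\int\rho\log\rho\le-\mathcal I+S,\qquad-C\le\int\rho\log\rho\le\int\rho^{3/2}\lesssim\sqrt S.
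$$
So $\int_{I'}\mathcal I\lesssim\sqrt S$ for every interval $I'\subset[0,T]$ with $|I'|\le\lambda$. Since $\|J\|_1\lesssim\sqrt{\mathcal I}+\sqrt S$, this gives
\begin{equation}\label{eq:J1}
\int_{I'}\|J\|_1\,dt\lesssim1.
\end{equation}
For either boundary condition, the energy $\mathcal E=\frac1{2Bg}\|u\|_2^2+\int(\pi-x_2)\rho$ satisfies
\begin{equation}\label{eq:E}
\mathcal E'+\frac1g\|\nabla u\|_2^2=\int J_2.
\end{equation}
Poincar\'e's inequality applies to $u$; under \eqref{bc:lions} this uses that the mean of $u_1$ stays zero. Therefore $\mathcal E'+cB\mathcal E\le CB+\|J\|_1$. Since $\mathcal E(0)\lesssim1$ and $B\lambda\ge1$, Duhamel's formula and \eqref{eq:J1} give
$$
\mathcal E\lesssim1+\sum_{j\ge0}e^{-cB\lambda j}\lesssim1.
$$
Integrating \eqref{eq:E} over $I$, we find $\int_I\|\nabla u\|_2^2\lesssim g(1+|I|/\lambda)\lesssim gS|I|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}
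Choose a smooth $\chi(x_2)\in[0,1]$ with $\chi=1$ for $d\ge\sigma\lambda$, $\chi=0$ for $d\le\sigma\lambda/2$, and $|\chi^{(j)}|\lesssim\lambda^{-j}$ for $j\le2$. With $r=\sigma\lambda$, define
$$
H(x,y)=\chi(x)\chi(y)\p_1\Phi_r(x-y),\qquad\mathcal V=\iint\omega(x)H(x,y)\rho(y)\,dx\,dy.
$$
For $j\le2$ we have $|\nabla^jH|\lesssim\lambda^{-3-j}\mathbf 1_{|x-y|\le\lambda}$, so $\nabla^jH$ is the kernel of an operator on $L^2$ of norm $O(\lambda^{-1-j})$. As $H$ vanishes near the walls, no boundary condition on $\omega$ is needed below. One integration by parts gives
\begin{equation}\label{eq:Vbound}
|\mathcal V|\lesssim\lambda^{-2}\|u\|_2\|\rho\|_2\lesssim S^{3/2}\sqrt{Bg}.
\end{equation}
By \eqref{eq:rhoomega},
\begin{equation}\label{eq:Vprime}
\mathcal V'=Bg\|\p_1\varphi_r*(\chi\rho)\|_2^2+A_1+A_2+A_3,
\end{equation}
where
\begin{gather*}
A_1=B\iint\omega(x)\Delta_xH\,\rho(y),\qquad A_2=-\iint\omega(x)\nabla_yH\cdot J(y),\\
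A_3=\iint\omega(x)\rho(y)\widetilde H(x,y),\qquad\widetilde H=u(x)\cdot\nabla_xH+u(y)\cdot\nabla_yH.
\end{gather*}
The operator bounds give $|A_1|\lesssim BS^2\|\nabla u\|_2$ and $|A_2|\lesssim S\|\nabla u\|_2\|J\|_2$. To estimate $A_3$, write
$$
\widetilde H=\chi(x)\chi(y)\big(u(x)-u(y)\big)\cdot\nabla\p_1\Phi_r(x-y)+\big((u_2\chi')(x)\chi(y)+\chi(x)(u_2\chi')(y)\big)\p_1\Phi_r(x-y).
$$
Tile $\Omega$ by equal squares $P$ with side in $[\lambda,2\lambda]$, and let $P^*$ be the union of $P$ and its neighbors. For $x\in P$ only $y\in P^*$ contributes. The terms with $\chi'$ occur only if $P^*$ meets a wall, where $u_2=0$. Poincar\'e's inequality on $P^*$ therefore gives
$$
\|\widetilde H\|_{L^2(P\times P^*)}\lesssim\lambda^{-2}\|\nabla u\|_{L^2(P^*)}.
$$
Hence
$$
|A_3|\lesssim\lambda^{-2}\|\rho\|_2\sum_P\|\omega\|_{L^2(P)}\|\nabla u\|_{L^2(P^*)}\lesssim S^{3/2}\|\nabla u\|_2^2.
$$

Now average \eqref{eq:Vprime} over $I$. By \eqref{eq:horizontal}, the first term on the right has average at least $cBgS^2$. By Lemma \ref{lem:fluid} and \eqref{eq:J}, the averages of $\|\nabla u\|_2^2$ and $\|J\|_2^2$ are $O(gS)$ and $O(S^2)$. With \eqref{eq:Vbound} we obtain
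$$
BgS^2\lesssim S^{5/2}\big(\sqrt{Bg}+B\sqrt g+\sqrt g+g\big).
$$
Thus $\min\{B,\sqrt g\}\lesssim\sqrt S\lesssim N$, which is false if $C_1$ is large. \qed

\section{Analysis down to the Critical Buoyancy}\label{sec:crit}
From now on we impose \eqref{bc:lions}. The goal of this section is the following statement.

\begin{prop}\label{prop:crit}
There is $C_2=C_2(M)$ such that, if \eqref{eq:class} holds, $g\ge C_2N$ and $B\ge C_2(\log g)^6$, then $X\le g^2$ on $[0,T_{\max})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $(\log g)^6\le N$, apply Proposition \ref{prop:crit} and Theorem \ref{thm:lwp}. Otherwise $B\ge C_*N$. If $C_*$ is large, we then also have $g\ge C_1(\log g)^{12}\ge C_1N^2$ and $Bg\ge C_*^2N^2\ge\|u_0\|_2^2$. So Theorem \ref{thm:large} applies.
\end{proof}

We will choose large parameters $n_0$, $K\in\mathbb N$, $G$ and $C_2$, in this order, depending only on $M$. The symbol $o(1)$ denotes a quantity that tends to zero as $G\to\infty$ with $M,n_0,K$ fixed, uniformly in everything else. Put
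$$
q=\log g,\qquad\bl=G/g,\qquad\bS=\bl^{-2},\qquad S_k=2^{k-K}\bS\quad(0\le k\le K),\qquad r_0=Gq^2\bl.
$$
The constant $C_2$ is chosen last, so large that
\begin{equation}\label{eq:params}
q\ge4,\qquad r_0\le1,\qquad B\ge G^3q^6,\qquad S_0\ge\max\{N^2,S_*\}.
\end{equation}
We suppose that $X$ first reaches $\bS$ at some time $T$, and we will derive a contradiction.

\subsection{Control of the Inertial Remainder}
Let $u_s$ be given by \eqref{eq:us}, and set $w=u-u_s$ and $W(t)=\|\nabla w(t)\|_{L^q(\T^2)}$. With $\tau=1/\bS$, define
\begin{equation}\label{eq:bracket}
[f]_p^2=\sup_{t\ge0}\frac1\tau\int_{[t,t+\tau]\cap[0,T]}\|f\|_{L^p(\T^2)}^2\,dt'.
\end{equation}

\begin{lem}\label{lem:remainder}
We have $[\nabla w]_q\lesssim\bS$ and $|w(x)-w(y)|\lesssim W\,(|x-y|+\bl)$.
\end{lem}
\begin{proof}
Morrey's inequality $|f(x)-f(y)|\lesssim|x-y|^{1-2/q}\|\nabla f\|_q$ holds uniformly for $q\ge4$. Also $r^{-2/q}\le e^2$ for $r\ge1/g$. This gives the second claim.

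For the first claim we use Lemma \ref{lem:linear} and the fact that second order Riesz transforms have norm $O(q)$ on $L^q$. Together they give the following. If $b$ is divergence free and $f=\nabla^\perp\cdot b$ solves $\p_tf+u\cdot\nabla f-B\Delta f=\divv F$, then
\begin{equation}\label{eq:lin}
[\nabla b]_q\lesssim q^2\Big(\frac{[F]_2}B+\frac{\|f(0)\|_2}{\sqrt B\,\bl}\Big).
\end{equation}
First take $b=u$ and $F=Bg\rho^oe_1$. Since $\|\omega(0)\|_2\lesssim N\le g$, we get
\begin{equation}\label{eq:gradu}
[\nabla u]_q\lesssim q^2g/\bl=q^2G\bS.
\end{equation}

Next take $b=w$. The vorticity of $u_s$ is $\omega_s=g\,\calN*\rho^o$, where $\calN=-\Delta\p_1\Gamma$. By Lemma \ref{lem:kernel}(i),
$$
|\calN(z)|\lesssim|z|^{-1}\mathbf 1_{|z|\le r_0},\qquad-\Delta\omega_s=g\,\p_1(\rho^o-\vartheta*\rho^o).
$$
By \eqref{eq:torus}, the function $f=\omega-\omega_s$ solves the equation above with
$$
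F=Bg(\vartheta*\rho^o)e_1-g\,\calN*J^o-g\int\calN(x-y)\big(u(x)-u(y)\big)\rho^o(y)\,dy.
$$
We have $\|\calN\|_1\lesssim r_0$ and $\big\||z|^{1-2/q}\calN\big\|_2\lesssim r_0^{1-2/q}\lesssim r_0$. Young's inequality and the mass bound give
$$
\|F\|_2\lesssim\frac{Bg}{r_0}+gr_0\big(\|J\|_2+\|\nabla u\|_q\big).
$$
Using \eqref{eq:J}, \eqref{eq:gradu} and \eqref{eq:params}, we find
$$
\frac{[F]_2}B\lesssim\frac g{r_0}\Big(1+\frac{r_0^2q^2G\bS}B\Big)=\frac g{r_0}\Big(1+\frac{G^3q^6}B\Big)\lesssim\frac g{r_0}.
$$
For the initial datum, split $\calN$ at $|z|=\bl$. This gives $\|\calN*\rho_0^o\|_2\lesssim\bl N+\sqrt{\log(r_0/\bl)}\lesssim\sqrt q$. Hence
$$
\frac{\|f(0)\|_2}{\sqrt B\,\bl}\lesssim\frac g{r_0}\cdot\frac{Gq^{5/2}}{\sqrt B}\le\frac g{r_0}.
$$
Now \eqref{eq:lin} yields $[\nabla w]_q\lesssim q^2g/r_0=\bS$.
\end{proof}

We call an interval $I\subset[0,T]$ a \emph{window at level} $S\in[S_0,\bS]$ if $|I|\le1/\bS$ and $S/2\le X\le2S$ on $I$. In the next two subsections we fix a window and rescale by $\lambda=S^{-1/2}$. We keep the same letters for the rescaled objects, with $W$ multiplied by $\lambda^2$. By Lemmas \ref{lem:energy} and \ref{lem:remainder},
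\begin{equation}\label{eq:normal}
\begin{gathered}
\tfrac12\le X\le2,\qquad|I|\le1,\qquad g\ge G,\qquad r_0\ge2^{-K}G,\qquad\|\rho\nabla v\|_1\lesssim1,\\
\int_I\big(\|\nabla\rho\|_2^2+\|J\|_2^2+W^2\big)dt\lesssim2^K,\qquad|w(x)-w(y)|\lesssim W(1+|x-y|).
\end{gathered}
\end{equation}
The channel now has height at least $\pi r_0$, and cores have side at most $1$. Since $w_2=0$ on the walls, we also have $|w_2|\lesssim W(1+d)$.

Fix $n\in[n_0,n_0+K]$ and put $R=e^{3n}$. We split $I\cap\calC=I_{\rm w}\cup I_{\rm i}$, where $t\in I_{\rm i}$ if $Q(t)\subset\{d\ge R\}$ and $t\in I_{\rm w}$ otherwise.

\subsection{Cores near the Walls}
\begin{lem}\label{lem:wall}
In the setting \eqref{eq:normal}, $|I_{\rm w}|=o(1)$.
\end{lem}
\begin{proof}
We localize the potential energy with a logarithmic cutoff. Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Take $a$ with $e^a\ge\max\{R+1,1/\sigma\}$, and assume that $G$ is so large that $r_0\ge e^{2a}$. Set
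$$
\chi=\chi_0(a^{-1}\log d),\qquad\beta(x_2)=\int_0^{x_2}\chi^2.
$$
Then $0\le\beta\le C_a$, and by \eqref{eq:normal}
\begin{equation}\label{eq:localP}
\frac d{dt}\int_\Omega\rho\beta=\int_\Omega\rho\,\big(u_2\chi^2+\p_2(\chi^2)+\chi^2\p_2v\big)\ge\int_\Omega\rho\,(u_s)_2\chi^2-C_a(1+W).
\end{equation}
Let $y^*=(y_1,-y_2)$ and $\calG(x,y)=\calO_2(x-y)-\calO_2(x-y^*)$. This kernel is symmetric, so
\begin{equation}\label{eq:IMS}
\frac1g\int_\Omega\rho\,(u_s)_2\chi^2=\iint_{\Omega^2}\calG\,\Big(\chi(x)\chi(y)+\frac12\big(\chi(x)-\chi(y)\big)^2\Big)\rho(x)\rho(y).
\end{equation}
By Lemma \ref{lem:kernel}(ii), the first term equals $\frac{c_\varphi}2\int_0^{r_0}r^3\|\p_1\varphi_r*(\chi\rho^o)\|_2^2dr$. It is always nonnegative, and by \eqref{eq:horizontal} it is at least $c>0$ when $t\in I_{\rm w}$.

For the second term, assume by symmetry that $d(y)\le d(x)$, and put $\xi=|x-y|/d(y)$. The vertical segment from $y$ to $y^*$ through the nearest wall has length $2d(y)$ and stays at distance at least $|x-y|$ from $x$. So $|\calG|\lesssim1/\xi$ by Lemma \ref{lem:kernel}(i). Also $|\chi(x)-\chi(y)|\lesssim a^{-1}\log(1+\xi)$. Since $\xi^{-1}\log^2(1+\xi)$ is bounded, the second term in \eqref{eq:IMS} is $O(a^{-2})$.

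Integrating \eqref{eq:localP} over $I$, we obtain $|I_{\rm w}|\lesssim a^{-2}+C_a2^K/G$. Let $G\to\infty$ and then $a\to\infty$.
\end{proof}

\subsection{Cores in the Interior}
For $s>0$ define
$$
E_s(t)=\int_{\Omega\cap\{\rho>s\}}|\nabla\log\rho|^2\,dx.
$$
This quantity is invariant under rescaling if $s$ is rescaled like $\rho$. A core of unit size with a power-law tail has $E_{e^{-n}}\approx n$. The next lemma shows that buoyancy forces the larger value $n^{7/6}$.

\begin{lem}\label{lem:interior}
Let $n_0$ be large, depending on $M$, and let $s=e^{-n}$. In the setting \eqref{eq:normal},
$$
n^{5/6}|I_{\rm i}|\le C\int_I\big(1+n^{1/4}\sqrt{E_s}\big)dt+o(1),
$$
where $C$ does not depend on $n$ or $K$.
\end{lem}
\begin{proof}
We may assume $r_0\ge R$. Put $L=e^n$ and $\alpha=n^{-1/2}$.

\noindent\textbf{Step 1: The Functional.} Fix a smooth nondecreasing $\Theta_0$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/2,\infty)$. Let $\ell=\Theta(\rho)$, where $\Theta(\xi)=\Theta_0(n^{-1}\log(\xi/s))$. Then
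\begin{equation}\label{eq:ell}
0\le\ell\le1,\qquad\ell=1\text{ where }\rho\ge e^{-n/2},\qquad|\{\ell>0\}|\le Me^n,\qquad\|\nabla\ell\|_2\lesssim\frac{\sqrt{E_s}}n.
\end{equation}
Let $\langle\cdot\rangle$ denote the average over the unit vectors $e$ that make an angle at most $\alpha$ with $e_2$. Let $b(r)$ be the continuous function that equals $1$ on $[2,L]$, vanishes outside $[1,2L]$, and is linear on $[1,2]$ and on $[L,2L]$. Define $h(z)=b(|z|)/(2\alpha|z|)$ on the cone of these directions, and $h=0$ elsewhere. Thus
$$
\int h(z)f(z)\,dz=\int b(r)\langle f(re)\rangle\,dr,\qquad\|h\|_1\le2L,\qquad\|h\|_2\lesssim\sqrt{n/\alpha}=n^{3/4}.
$$
Choose a smooth $\chi(x_2)\in[0,1]$ with $\chi=1$ for $d\ge R$, $\chi=0$ for $d\le R/2$, and $|\chi'|\lesssim1/R$. For $x$ in the support of $\chi$ we have $D_{6L}(x)\subset\Omega$. Define
$$
\mathcal M=\iint\chi(x)\rho(x)h(z)\ell(x+z)\,dz\,dx,\qquad0\le\mathcal M\le2ML.
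$$
This functional measures how much fluid of density above $s$ lies directly above the cells. Since $\p_t\ell+u\cdot\nabla\ell=\Theta'(\rho)\divv J$, we have
\begin{equation}\label{eq:Mprime}
\begin{split}
\mathcal M'={}&\iint(\chi\rho)(x)h(z)\big(u(x)-u(x+z)\big)\cdot\nabla\ell(x+z)\,dz\,dx\\
&+\iint(\chi'u_2\rho)(x)h(z)\ell(x+z)\,dz\,dx-\int J\cdot\nabla\Xi,
\end{split}
\end{equation}
where $\Xi=\chi\int h(z)\ell(\cdot+z)dz+\Theta'(\rho)\,h*(\chi\rho)$.

\noindent\textbf{Step 2: Lower Order Terms.} The quantities $\|h\|_1$, $\|h\|_\infty$, $\|\Theta'\|_\infty$, $\|\Theta''\|_\infty$ and $\|\ell\|_2$ are bounded by $C_n$. Hence $\|\nabla\Xi\|_2\le C_n(1+\|\nabla\rho\|_2)$. By \eqref{eq:normal}, the last term of \eqref{eq:Mprime} and the contribution of $w$ to the other two terms are bounded by
$$
\mathcal R=C_n\big(1+\|\nabla\rho\|_2^2+\|J\|_2^2+W^2\big),\qquad\text{and}\qquad\frac1g\int_I\mathcal R\,dt=o(1).
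$$
The bounds on $\|\rho\|_1$ and $\|\rho\|_2$ give $|U(x,r)|\lesssim1+\log_+r$. Apply Lemma \ref{lem:kernel}(iii) with $x'$ the nearest point of the wall. It shows that $|(u_s)_2|\lesssim gn$ where $d\le R$. So $u_s$ contributes $O(gnL/R)=O(g)$ to the second term of \eqref{eq:Mprime}.

\noindent\textbf{Step 3: The Main Term.} Fix $x$ in the support of $\chi$. By Lemma \ref{lem:kernel}(iii), the contribution of $u_s$ to the first $z$-integral in \eqref{eq:Mprime} is
$$
\frac g{4\pi}\int h(z)\big(U(x,|z|)-U(x+z,|z|)\big)\p_2\ell(x+z)\,dz+O\big(g\|h\|_2\|\nabla\ell\|_2\big).
$$
The error is $O(g\sqrt{E_s})$ by \eqref{eq:ell}. At the points and radii that occur here, $U$ involves only $\rho|_\Omega$, so it is nonnegative and nondecreasing in $r$. Young's inequality gives $\|U(\cdot,r)\|_2\lesssim r$. Summing over the $O(n)$ dyadic annuli in the support of $h$, we get
$$
\int h(z)^2U(x+z,|z|)^2dz\lesssim n\alpha^{-2}=n^2.
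$$
So the term with $U(x+z,|z|)$ is also $O(g\sqrt{E_s})$.

In the remaining term we replace $\p_2\ell$ by the radial derivative. The error is at most
$$
Cg\,\alpha n\|h\|_2\|\nabla\ell\|_2\lesssim gn^{1/4}\sqrt{E_s}.
$$
Let $m(r)=\int_{D_r(x)}\rho$, so that $\p_rU(x,r)=m(r)/r$. We integrate by parts, noting that $b'\ge0$ on $[1,2]$:
$$
\int b(r)U(x,r)\,\p_r\langle\ell(x+re)\rangle\,dr\le-\Lambda(x)+\frac{Cn}L\int_L^{2L}\langle\ell(x+re)\rangle\,dr,
$$
where
$$
\Lambda(x)=\int b(r)m(r)\langle\ell(x+re)\rangle\frac{dr}r\ge0.
$$
By \eqref{eq:ell}, the last term of the inequality is at most $Cne^n/(\alpha L^2)\lesssim1$. Collecting the estimates, we have on $I$
\begin{equation}\label{eq:Mineq}
\mathcal M'\le-\frac g{4\pi}\int\chi\rho\Lambda\,dx+Cg\big(1+n^{1/4}\sqrt{E_s}\big)+\mathcal R.
\end{equation}

\noindent\textbf{Step 4: The Gain from a Core.} Let $t\in I_{\rm i}$ and $x\in Q$. Then $\chi(x)=1$ and $Q\subset D_2(x)$, so $m(r)\ge\eps$ for $r\ge2$. The set $Q\cap\{\rho\ge\eps/2\}$ has mass at least $\eps/2$, hence area at least $\eps^2/8$. If $n_0$ is large, the function $f=1-\ell$ vanishes on this set.

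Let $\bar f(r)$ be the mean of $f$ over $\p D_r(x)$, and put $j=n^{5/6}$. The Poincar\'e and trace inequalities give $\bar f(2)\lesssim\|\nabla\ell\|_2$. For $2\le r\le e^j$, integration along rays and along the circle gives
$$
\bar f(r)\le\bar f(2)+\int_{2<|z|<e^j}\frac{|\nabla\ell(x+z)|}{|z|}dz\lesssim\sqrt j\,\|\nabla\ell\|_2,\qquad\langle f(x+re)\rangle\le\bar f(r)+\int_{\p D_r(x)}|\nabla\ell|.
$$
Integrating against $dr/r$, we find
$$
\int_2^{e^j}\langle f(x+re)\rangle\frac{dr}r\lesssim j^{3/2}\|\nabla\ell\|_2\lesssim n^{1/4}\sqrt{E_s}.
$$
Therefore $\Lambda(x)\ge\eps n^{5/6}-C(1+n^{1/4}\sqrt{E_s})$. Since $\eps\le\int_Q\rho\le M$ and $\Lambda\ge0$ on the support of $\chi$,
$$
\int\chi\rho\Lambda\,dx\ge\eps^2n^{5/6}\mathbf 1_{I_{\rm i}}(t)-C\big(1+n^{1/4}\sqrt{E_s}\big)\qquad\text{for all }t\in I.
$$
Insert this into \eqref{eq:Mineq}, integrate over $I$, and divide by $g\ge G$.
\end{proof}

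\subsection{Closing the Argument}
Multiply the inequality of Lemma \ref{lem:interior} by $n^{1/6}$, and use $Cn^{5/12}\sqrt{E_s}\le n/8+2C^2n^{-1/6}E_s$. Then add Lemma \ref{lem:wall} and return to the original variables. If $n_0$ is large, we obtain for every window $I$ at level $S$ and every $n\in[n_0,n_0+K]$
\begin{equation}\label{eq:window}
n|I\cap\calC|\le\frac n4|I|+Cn^{-1/6}\int_IE_s\,dt+\frac{o(1)}{\bS},\qquad s=e^{-n}S.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $t_k$ be the last time in $[0,T]$ at which $X=S_k$. Then $t_0<\dots<t_K=T$. On $I_k=[t_k,t_{k+1}]$ we have $S_k\le X\le\bS$, and Lemma \ref{lem:doubling} gives
\begin{equation}\label{eq:Ik}
|I_k|\ge\frac1{2C_0S_k}.
\end{equation}
Put $s_k=e^{-n_0}S_k$. On $I_k$ define $\nu(t)=\log(X(t)/s_k)\in[n_0,n_0+K]$.

\noindent\textbf{Step 1: The Tail Is Steep.} We divide $I_k$ into consecutive windows. A window that starts at $t$ has level $X(t)$. It ends as soon as $X$ has doubled or halved, or time $1/\bS$ has passed, or $t_{k+1}$ is reached. We have $(\log X)'\le C_0\bS$, and the net change of $\log X$ on $I_k$ is positive. So the total variation of $\log X$ on $I_k$ is at most $2C_0\bS|I_k|$. With \eqref{eq:Ik}, this shows that the number of windows is $O(\bS|I_k|)$.

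Apply \eqref{eq:window} to each window with $s=s_k$. On each window $|\nu-n|\le\log2$. Summing gives
$$
\int_{I_k\cap\calC}\nu\,dt\le\frac14\int_{I_k}\nu\,dt+Cn_0^{-1/6}\int_{I_k}E_{s_k}dt+(1+o(1))|I_k|.
$$
By Lemma \ref{lem:doubling}, the left side is at least $\frac34\int_{I_k}\nu$. If $n_0\ge8$ and $G$ is large, the last term is at most $\frac14\int_{I_k}\nu$. The constant $C$ depends only on $M$. We can therefore fix $n_0=n_0(M)$ so that, for any $K$ and all sufficiently large $G$,
\begin{equation}\label{eq:steep}
\int_{I_k}E_{s_k}dt\ge(M+2)\int_{I_k}\nu\,dt,\qquad0\le k<K.
\end{equation}

\noindent\textbf{Step 2: Loss of Mass.} We measure the mass above density $s$ by
$$
Z_s(t)=\int_{\Omega\cap\{\rho>s\}}\Big(\rho-s-s\log\frac\rho s\Big)dx.
$$
Then $0\le Z_s\le M$, and $Z_s$ is nonincreasing in $s$. The integrand is a $C^{1,1}$ function of $\rho$ with second derivative $s\rho^{-2}\mathbf 1_{\rho>s}$. The flow does not contribute to $Z_s'$, and we find
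$$
Z_s'=-sE_s+s\int\nabla\log_+(\rho/s)\cdot\nabla v\le-sE_s+s\int\rho\log_+(\rho/s).
$$
On $I_k$ we have $\log_+(\rho/s_k)\le\nu+\rho/X$, so the last integral is at most $M\nu+1$ for $s=s_k$. By \eqref{eq:steep} and \eqref{eq:Ik},
$$
Z_{s_{k+1}}(t_{k+1})\le Z_{s_k}(t_{k+1})\le Z_{s_k}(t_k)-s_k|I_k|\le Z_{s_k}(t_k)-\frac{e^{-n_0}}{2C_0}.
$$
Summing over $k$ gives $K\le2C_0Me^{n_0}$. We fix $K$ larger than this, then $G$ so that \eqref{eq:steep} holds, and then $C_2$ so that \eqref{eq:params} holds. This is a contradiction. Hence $X<\bS\le g^2$ on $[0,T_{\max})$.
\end{proof}

\section{Blowup below the Critical Buoyancy}\label{sec:blowup}
We prove Theorem \ref{thm:blowup}. Fix $M\in(4\pi,8\pi)$ and a smooth radial $\theta\ge0$, supported in $D_1$, with $\int_{\R^2}\theta=2M$. Let $\rho_0$ be the restriction of $\kappa^{-2}\theta(x/\kappa)$ to $\Omega$, where $\kappa=\|\theta\|_2/(\sqrt2N)$. Then $\|\rho_0\|_1=M$ and $\|\rho_0\|_2=N$. We take $u_0=0$.

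By uniqueness, the solution is symmetric under reflection in the $x_2$-axis. Its extension to the torus therefore satisfies
\begin{equation}\label{eq:symmetry}
\rho(t,-x)=\rho(t,x),\qquad\rho^o(t,-x)=-\rho^o(t,x),\qquad\int\rho=2M.
\end{equation}
Let $\eta=\eta(M)$ be a small number, fixed at the end, and rescale by $\lambda=\kappa/\eta$. For large $N$ we have $\lambda\le\eta$. The torus now has side $2\pi/\lambda$, the initial density is supported in $D_\eta$, and $g$ is replaced by $\gamma=\lambda g$. For a suitable $c_*=c_*(M,\eta)$, the hypothesis on $g$ gives
\begin{equation}\label{eq:gamma}
\gamma\le\eta\min\{1,\sqrt B\}.
\end{equation}
We suppose that the rescaled solution is regular on $[0,1]$, and derive a contradiction. The constants below do not depend on $\eta$, $\lambda$ or $B$. The Green's function $\mathsf G$ of the rescaled torus satisfies
\begin{equation}\label{eq:green}
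|\nabla\mathsf G(z)|\lesssim\frac1{|z|},\qquad\nabla\mathsf G(z)=-\frac z{2\pi|z|^2}+O(\lambda^2|z|)\quad\text{for }|z|\le1.
\end{equation}

\subsection{Control of the Velocity}
\begin{lem}\label{lem:smallu}
If $\eta$ is small, then $\|u(t)\|_{L^4(D_2)}\lesssim\gamma$ for $0\le t\le1$.
\end{lem}
\begin{proof}
Let $\PP$ be the Leray projection. It is bounded on $L^2$, so the usual heat kernel bounds give, for $f$ of mean zero,
$$
\|e^{\tau\Delta}\PP f\|_4\lesssim\tau^{-3/4}\|f\|_1,\qquad\|\nabla e^{\tau\Delta}\PP f\|_\infty\lesssim\tau^{-3/2}\|f\|_1,\qquad\|e^{\tau\Delta}\PP\divv F\|_4\lesssim\tau^{-3/4}\|F\|_2.
$$
These bounds are scale invariant, hence uniform in $\lambda$. Write $u=u^1+u^2$, where
$$
u^1(t)=\gamma\int_0^{Bt}e^{\tau\Delta}\PP(\rho^oe_2)(t-\tau/B)\,d\tau,\qquad u^2(t)=-\int_0^te^{B(t-t')\Delta}\PP\divv(u\otimes u)(t')\,dt'.
$$
Then $\|u^1(t)\|_4\lesssim\gamma B^{1/4}$ and $\|u^2(t)\|_4\lesssim B^{-3/4}\sup_{[0,t]}\|u\|_4^2$. Since $\gamma B^{-1/2}\le\eta$, a continuity argument gives $\|u\|_4\lesssim\gamma B^{1/4}$. By \eqref{eq:gamma}, it follows that $\|u^2\|_4\lesssim\gamma^2B^{-1/4}\le\gamma$.

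The part of $u^1$ with $\tau\le1$ is $O(\gamma)$ in $L^4$. The part with $\tau>1$ has gradient $O(\gamma)$ in $L^\infty$, and it vanishes at the origin because it is odd by \eqref{eq:symmetry}. So it is $O(\gamma)$ on $D_2$.
\end{proof}

\subsection{Control of the Density away from the Origin}
On $D_2$ define
$$
\varrho(x)=|x|(2-|x|),\qquad\psi(x)=|x|^{3/2}(2-|x|)^4,
$$
and extend $\psi$ by zero. Then $|\nabla\psi|\lesssim\psi/\varrho$ and $|\Delta\psi|\lesssim\psi/\varrho^2$. Also, $\psi\varrho^{-3/2}$ is bounded and $\psi\varrho^{-3}$ is integrable. The next estimate localizes the dissipation functional of Blanchet, Carlen and Carrillo \cite{BCC}; see \cite{DWZ} for a related use of the same sharp inequality with a fluid.

\begin{lem}\label{lem:weighted}
We have $\int_0^1\int\psi\rho^{3/2}\,dx\,dt\lesssim1$.
\end{lem}
\begin{proof}
For $t>0$, the function $f=\rho^{1/4}$ satisfies
$$
\p_tf^2+\divv\big((u+\nabla v)f^2\big)=\Delta f^2+4|\nabla f|^2-\tfrac12f^6+\tfrac12\rho_mf^2.
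$$
Fix $M'\in(M,8\pi)$. We test with $\psi$ and use Lemma \ref{lem:GN}, which applies by \eqref{eq:symmetry}:
$$
\frac d{dt}\int\psi f^2\ge\Big(\frac{4\pi}{M'}-\frac12\Big)\int\psi f^6-C\int\frac\psi\varrho\Big(|u|+|\nabla v|+\frac1\varrho\Big)f^2.
$$
Both $u$ and $\nabla v$ are $O(1)$ in $L^{3/2}(D_2)$, by Lemma \ref{lem:smallu} and \eqref{eq:green}. H\"older's inequality then bounds the last integral by $C(\int\psi f^6)^{1/3}$. Thus
$$
\frac d{dt}\int\psi f^2\ge c\int\psi f^6-C.
$$
Since $0\le\int\psi f^2\lesssim1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blowup}}
We use a localized second moment, as in \cite{Nagai}. Let $\phi$ be smooth, equal to $|x|^2$ on $D_{1/2}$, at least $1/4$ elsewhere, and constant outside $D_1$. Put $V=\int\rho\phi$. Then $V(0)\le2M\eta^2$, and
$$
V'=\int\rho\Delta\phi+\frac12\iint\nabla\mathsf G(x-y)\cdot\big(\nabla\phi(x)-\nabla\phi(y)\big)\rho(x)\rho(y)+\int\rho\,u\cdot\nabla\phi.
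$$
The mass outside $D_{1/2}$ is at most $4V$. By \eqref{eq:green}, the kernel in the double integral is bounded, and it equals $-1/\pi+O(\lambda^2)$ on $D_{1/2}\times D_{1/2}$. Since the total mass is $2M$,
$$
V'\le-\frac{2M}\pi(M-4\pi)+CV+C\eta^2+\int\rho|u||\nabla\phi|.
$$
We have $|\nabla\phi|^{3/2}\lesssim\psi$. Lemmas \ref{lem:smallu} and \ref{lem:weighted} therefore give
$$
\int_0^1\int\rho|u||\nabla\phi|\lesssim\int_0^1\Big(\int\psi\rho^{3/2}\Big)^{2/3}\|u\|_{L^3(D_2)}\,dt\lesssim\gamma\le\eta.
$$
Gr\"onwall's inequality yields $V(1)\le-c+C\eta$, which is negative for small $\eta$. This is a contradiction. In the original variables, $T_{\max}\le\lambda^2\le C(M)N^{-2}$. \qed

\section{Discussions}\label{sec:disc}
\begin{enumerate}
\item The main remaining question is whether large $g$ suppresses blowup for every fixed $B>0$. We do not settle it, even for $B$ above a constant depending only on $M$. The logarithm in Theorem \ref{thm:main} enters only through Lemma \ref{lem:remainder}, which rules out a strong ambient flow built up by the earlier motion. For small $B$ there is a further difficulty: inertia matters at every scale where advection dominates diffusion, so the Stokes kernel no longer describes the flow near a core.
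\item Under the no-slip condition we obtain the threshold $g\gtrsim N^2$, and we do not know the optimal order. Sections \ref{sec:crit} and \ref{sec:blowup} both rely on reflection across the walls.
\item We have not optimized the power of $\log g$ or the dependence on $M$. The constant $C_*(M)$ that our proof gives grows very quickly with $M$.
\end{enumerate}

\appendix
\section{Appendix}
\subsection{An Estimate Independent of the Drift}
\begin{lem}\label{lem:linear}
Let $u\in L^2(0,T;L^\infty(\T^2))$ be divergence free. Let $B\ge1$, $q\ge2$ and $e^{-2q}\le\tau\le1$. Suppose that $f\in C([0,T];L^2)\cap L^2(0,T;H^1)$ has mean zero and solves $\p_tf+u\cdot\nabla f-B\Delta f=\divv F$ on $\T^2$. Then, in the notation \eqref{eq:bracket} and with an absolute constant,
$$
[f]_q\lesssim q\Big(\frac{[F]_2}B+\frac{\|f(0)\|_2}{\sqrt{B\tau}}\Big).
$$
\end{lem}
\begin{proof}
Let $\mathcal U(t,t')$ be the solution operator for $F=0$. The $L^1$ contraction, the energy identity and Nash's inequality \cite{Nash} show that, on functions of mean zero, $\mathcal U$ and its adjoint map $L^1$ to $L^2$ with norm $O((B(t-t'))^{-1/2})$. By duality and Poincar\'e's inequality, for $h$ of mean zero,
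\begin{equation}\label{eq:nash}
\|\mathcal U(t,t')h\|_\infty\lesssim\big(B(t-t')\big)^{-1/2}e^{-B(t-t')/2}\|h\|_2.
\end{equation}

Fix an interval $[t,t+\tau]$. Let $F_0$ be the restriction of $F$ to times in $[t-\tau,t+\tau]$. For $j\ge1$, let $F_j$ be its restriction to $[t-2^j\tau,t-2^{j-1}\tau)$. Up to time $t+\tau$ we have $f=\sum_{j\ge0}f_j$, where $f_j$ has source $\divv F_j$, with $f_0(0)=f(0)$ and $f_j(0)=0$ for $j\ge1$. The energy inequality gives
$$
\sup\|f_j\|_2^2+B\int\|\nabla f_j\|_2^2\lesssim\|f_j(0)\|_2^2+2^j\tau[F]_2^2/B.
$$
For $j=0$ we combine this with the Sobolev inequality $\|f_0\|_q\lesssim q\|\nabla f_0\|_2$. For $j\ge1$, \eqref{eq:nash} shows that $\|f_j\|_\infty\lesssim\exp(-2^{j-2}\tau)[F]_2/B$ on $[t,t+\tau]$. The sum of these exponentials is $O(1+\log(1/\tau))=O(q)$.
\end{proof}

\subsection{A Weighted Gagliardo-Nirenberg Inequality}
We use the sharp inequality of Del Pino and Dolbeault \cite{DD} (see also \cite{CF}):
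\begin{equation}\label{eq:DD}
\pi\int_{\R^2}f^6\le\int_{\R^2}f^4\int_{\R^2}|\nabla f|^2,\qquad f\in H^1(\R^2).
\end{equation}
Let $\psi$ and $\varrho$ be the weights of Section \ref{sec:blowup}.

\begin{lem}\label{lem:GN}
Let $M'>M$. If $f\in H^1(D_2)$ is even and $\int_{D_2}f^4\le2M$, then
$$
\pi\int\psi f^6\le M'\int\psi|\nabla f|^2+C_{M'}\int\psi\varrho^{-2}f^2.
$$
\end{lem}
\begin{proof}
Choose $\zeta\in C_c^\infty(D_1)$ with $0\le\zeta\le1$ and $M\int\zeta^2<M'\int\zeta^6$. For $0<\delta<1/4$ and $y\in D_2\setminus\{0\}$, put $\zeta_y(x)=\zeta\big((x-y)/(\delta\varrho(y))\big)$. Since $\varrho(y)\le2\min\{|y|,2-|y|\}$, the support of $\zeta_y$ lies in $D_2$ and is disjoint from its image under $x\mapsto-x$. Hence $\int\zeta_y^4f^4\le M$, and \eqref{eq:DD} gives
$$
\pi\int\zeta_y^6f^6\le M\int|\nabla(\zeta_yf)|^2=M\int\zeta_y^2|\nabla f|^2-M\int f^2\zeta_y\Delta\zeta_y.
$$
Multiply by $\psi(y)(\delta\varrho(y))^{-2}$ and integrate in $y$. Where $\zeta_y(x)\ne0$, both $\varrho(y)/\varrho(x)$ and $\psi(y)/\psi(x)$ equal $1+O(\delta)$. So, for $k=2,6$ and uniformly in $x$,
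$$
\int\frac{\zeta_y(x)^k\psi(y)}{(\delta\varrho(y))^2}dy=\psi(x)\Big(\int\zeta^k+O_\zeta(\delta)\Big),\qquad\int\frac{|\zeta_y\Delta\zeta_y|(x)\,\psi(y)}{(\delta\varrho(y))^2}dy\le\frac{C_\zeta\psi(x)}{\delta^2\varrho(x)^2}.
$$
The lemma follows by taking $\delta$ small.
\end{proof}

\end{document}
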